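\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\YY}{\mathcal Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Restate}[3]{\medskip\par\noindent
  {\bf Theorem \ref{#1}} (#2). {\it #3}\par\medskip}

\begin{document}

\title{The Masur--Minsky distance formula without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the distance formula of Masur and
Minsky \cite{MM2}, which estimates word length in the mapping class group
$\Mod(S)$ by a sum of distances in the curve graphs $\CC(Y)$ of subsurfaces
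$Y\subseteq S$. From it we deduce the final theorem of their paper, the linear
bound on conjugators of pseudo-Anosov elements.

The original proof of the formula rests on the hyperbolicity of curve graphs
\cite{MM1}, the bounded geodesic image theorem, and the structure theory of
hierarchies of tight geodesics. Later proofs dispense with hierarchies but
keep the first two ingredients. Our goal is to show that none of the three is
needed. We use one elementary lemma about crossings of curves, one counting
argument, and an induction on the number of curves that two markings share.

The remainder of this section states the results and explains the idea.
Section \ref{defs} fixes notation and contains the surface topology, Section
\ref{drift section} the counting argument, and Section \ref{distance section}
the induction. Section \ref{conjugacy section} treats conjugators.

\subsection{The distance formula}
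Let $\MM$ be the graph of complete clean markings of $S$ and elementary moves,
a quasi-isometric model for $\Mod(S)$. Write $d_Y(\mu,\nu)$ for the distance
between the projections of two markings to $\CC(Y)$. Let $[t]_K$ equal $t$ if
$t\ge K$ and $0$ otherwise, and put
$$
\Sigma_K(\mu,\nu)=\sum_{Y\subseteq S}\,[d_Y(\mu,\nu)]_K ,
$$
where annuli and $S$ itself are included in the sum. The following is
\cite[Theorem 6.12]{MM2}.

\Restate{distance}{Distance Formula}{There is $K_0=K_0(S)$ such that for each
$K\ge K_0$ there is $A=A(S,K)$ with
$$
A^{-1}\Sigma_K(\mu,\nu)\le d_\MM(\mu,\nu)\le A\,\Sigma_K(\mu,\nu)+A
$$
for all $\mu,\nu\in\MM$.}

The closest earlier work is that of Behrstock, Hagen and Sisto \cite{BHS}, who
gave a proof without hierarchies. They verify the axioms of a hierarchically
hyperbolic space for $\Mod(S)$, and derive the formula from those axioms by
way of a realization theorem, retractions onto hulls, and hierarchy paths.
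Bowditch \cite{Bow} and Durham \cite{Dur} derive it from cubical models of
hulls. See also Masur--Schleimer \cite{MS} for an axiomatic treatment of
related complexes, and Aougab--Taylor--Webb \cite{ATW} for effective
constants. To our knowledge every earlier proof uses both hyperbolicity and
bounded geodesic image. The proof below takes from the literature only the
definitions and their first consequences, which are listed in
\S\ref{basic defs} and \S\ref{markings}.

\subsection{Conjugators}
The second result is \cite[Theorem 7.2]{MM2}. Here $|\cdot|$ is word length
with respect to a fixed finite generating set.

\Restate{conjugacy}{Conjugacy Bound}{There is a constant $C$, depending only on
$S$ and the generating set, such that any two conjugate pseudo-Anosov elements
$h_1,h_2$ satisfy $h_2=w^{-1}h_1w$ for some $w$ with
$|w|\le C(|h_1|+|h_2|)$.}

For this theorem only, we quote from \cite{MM1} two results that the original
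proof also quotes: hyperbolicity of $\CC(S)$ and the lower bound on
pseudo-Anosov translation lengths. No axis or limiting argument is needed.
Other proofs and extensions are due to Tao \cite{Tao}, Behrstock--Dru\c tu
\cite{BD} and Abbott--Behrstock \cite{AB}. We bypass, and do not reprove, the
bounded geodesic image theorem and the statements of \cite{MM2} about
hierarchies and tight geodesics themselves.

\subsection{A motivating example}
Let $S$ be the five-holed sphere, let $v_0,\dots,v_n$ be a geodesic in
$\CC(S)$ from $\mu$ to $\nu$, and let $Y_j$ be the four-holed sphere cut off
by $v_j$. As in \cite{MM2}, one can travel from $\mu$ to $\nu$ by holding each
$v_j$ fixed in turn and moving from $v_{j-1}$ to $v_{j+1}$ in $\CC(Y_j)$. The
distance covered in $\CC(Y_j)$ exceeds $d_{Y_j}(\mu,\nu)$ by at most
$$
d_{Y_j}(\mu,v_{j-1})+d_{Y_j}(v_{j+1},\nu).
$$
These two terms measure how far the projection to $Y_j$ drifts while the
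geodesic is elsewhere. The bounded geodesic image theorem says that each of
them is bounded. But $n$ is already accounted for by the term $Y=S$ of the
formula, so it is enough to know that the large drifts \emph{add up} to
$O(n)$. This weaker statement holds for every path, geodesic or not, and it can
be proved by counting (Theorem \ref{drift}). The same count gives the lower
bound in the distance formula, and it is used again for conjugators.

On a larger surface there is one more difficulty: a subsurface $Y$ may be
disjoint from $v_{j-1}$ and $v_{j+1}$ while $v_j$ has an arbitrary projection
to it. Tight geodesics exclude this. We instead choose the geodesic that
crosses the base of $\mu$ as few times as possible.

\subsection{Sources of the ideas}
Building a path by induction along curve graph geodesics, and counting with
the help of a bound on families of non-overlapping subsurfaces, both come from
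\cite{MM2}. Lemma \ref{behrstock} is Behrstock's inequality \cite{Beh}. Its
proof, together with Lemma \ref{segments}, adapts an argument of Leininger
recorded by Mangahas \cite{Man}; compare Webb \cite{Webb}. The markings of
Lemma \ref{extension} are the familiar projections to product regions
\cite{Beh,BKMM}. Improving a path of curves by lowering intersection numbers
appears in Leasure \cite{Lea}, Webb \cite{Webb} and Birman--Margalit--Menasco
\cite{BMM}, and Watanabe \cite{Wat} isolated the control on projections that
tightness provides. The count in Section \ref{drift section} was suggested by
the tree-like arrangement of overlapping subsurfaces found by Bestvina,
Bromberg and Fujiwara \cite{BBF}, although we use none of their results. What
we believe to be new is the use of a summed estimate in place of bounded
geodesic image, and the resulting proof.

\section{Curves, markings and projections}
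\label{defs}

After recalling the definitions from \cite[\S2]{MM2}, we prove Lemma
\ref{segments} (Segments) and draw from it the four properties of projections
that are used later.

\subsection{Definitions and notation}
\label{basic defs}
Let $S$ be a connected orientable surface of finite type and negative Euler
characteristic, whose pants decompositions have $\kappa\ge1$ curves. Fix a
complete hyperbolic metric of finite area. A \emph{curve} is a simple closed
geodesic, and a \emph{multicurve} is a possibly empty union of disjoint
curves. To \emph{cross} is to meet transversely, and $i(\cdot,\cdot)$ counts
crossings. Unless we say otherwise, ``bounded'' means bounded in terms of $S$.

A \emph{domain} $Y$ is one of the following.
\begin{itemize}
\item A component of the complement of a multicurve, other than a three-holed
sphere. Its frontier is a multicurve $\partial Y$. We say that $Y$
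\emph{carries} the curves contained in it, and that a curve \emph{cuts} $Y$ if
it meets $Y$.
\item The annulus about a curve $c$. We put $\partial Y=c$, and say that $Y$
\emph{carries} $c$, and that a curve \emph{cuts} $Y$ if it crosses $c$.
\end{itemize}
A multicurve cuts $Y$ if one of its components does, and otherwise it
\emph{misses} $Y$. A curve that misses $Y$ crosses no curve carried by $Y$.

Two domains \emph{cross} if their boundaries do. If no two members of a family
of domains cross, then all their boundaries lie in one pants decomposition.
Hence such a family has at most $s$ members, for some integer $s=s(S)$.

For non-annular $Y$, the graph $\CC(Y)$ has the curves carried by $Y$ as
vertices, with edges between disjoint curves. If $Y$ is a one-holed torus or a
four-holed sphere, edges instead join curves that cross once or twice,
respectively; we call this the \emph{Farey case}. All these graphs are
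connected. The \emph{surgeries} of an essential arc in $Y$ are the vertices of
$\CC(Y)$ that occur in the boundary of a regular neighborhood of the arc
together with the boundary circles at its ends. There is at least one. A curve
in $Y$ is its own surgery. For a curve $a$, the set $\pi_Y(a)$ consists of the
surgeries of all components of $a\cap Y$.

For an annulus $Y$, compactify the corresponding cover of $S$ to a closed
annulus. The vertices of $\CC(Y)$ are the arcs joining its two boundary
circles, up to homotopy fixing endpoints, and edges join arcs with disjoint
interiors. The set $\pi_Y(a)$ consists of the lifts of $a$ that are such arcs.

In both cases $\pi_Y(a)$ is nonempty exactly when $a$ cuts $Y$. Multicurves
are projected by taking unions. For objects with nonempty projections put
$d_Y(a,b)=\diam(\pi_Y(a)\cup\pi_Y(b))$. This satisfies the triangle
inequality and is equivariant under $\Mod(S)$. We use two standard facts.
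\begin{itemize}
\item[(F1)] If two essential arcs or curves in a non-annular $Y$ cross at most
$k$ times, the distances between their surgeries are bounded in terms of $k$
and $S$. (Up to homeomorphism there are finitely many such pairs.)
\item[(F2)] If $Y$ is an annulus, two vertices of $\CC(Y)$ that cross $k$
times are at distance at most $k+1$.
\end{itemize}
Finally, $[t]_K$ is nondecreasing in $t$ and nonincreasing in $K$. By
considering the largest summand one sees that, for $t_1,\dots,t_m\ge0$,
\begin{equation}\label{threshold}
[t_1+\dots+t_m]_{mK}\le m\bigl([t_1]_K+\dots+[t_m]_K\bigr).
\end{equation}

\subsection{Markings}
\label{markings}
Let $P$ be a pants decomposition and $\alpha\in P$. A \emph{transversal} for
$\alpha$ is a Farey neighbor of $\alpha$ in the component of
$S\setminus(P\setminus\alpha)$ that contains $\alpha$. A \emph{marking} $\mu$
(complete and clean, in the language of \cite{MM2}) is a pants decomposition
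$P$, its \emph{base}, together with one transversal for each base curve. By
the \emph{curves of $\mu$} we mean all $2\kappa$ of these. If $Y$ is the
annulus about a base curve, $\pi_Y(\mu)$ is the projection of its transversal.
Any other domain is cut by $P$, and then $\pi_Y(\mu)=\pi_Y(P)$.

Distance in the graph of an annulus counts turns about the core, up to bounded
error. This gives the third standard fact.
\begin{itemize}
\item[(F3)] The transversals for $\alpha\in P$ form a sequence
$(\beta_m)_{m\in\Z}$ whose consecutive terms differ by a twist or half-twist
about $\alpha$. If $Y$ is the annulus about $\alpha$, then
$m\mapsto\pi_Y(\beta_m)$ is a quasi-isometry from $\Z$ to $\CC(Y)$ with
uniform constants.
\end{itemize}

The graph $\MM$ has markings as vertices and two kinds of edges. A
\emph{twist} changes one transversal by a twist or half-twist about its base
curve. A \emph{flip} exchanges a base curve with its transversal, and replaces
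each other transversal by one that is allowed for the new base and has nearest
annular projection. The graph is locally finite and connected (see \cite{HT}).
The group $\Mod(S)$ acts with finite stabilizers and finite quotient, so its
orbit maps are quasi-isometries.

\subsection{Segments}
Let $a$ be a curve that cuts $Y$. If $a$ crosses $\partial Y$, a
\emph{$Y$-segment} of $a$ is a path that runs along $a$ from one crossing with
$\partial Y$, through the next, to the one after that. It may go around $a$
more than once, and its crossings with other curves are counted with
multiplicity. If $a$ does not cross $\partial Y$, then $a$ is contained in the
non-annular domain $Y$, and its only $Y$-segment is $a$ itself.

\begin{lemma}[Segments]\label{segments}
For each $k\ge0$ there is $C_k=C_k(S)$ with the following property. If the
curves $a$ and $b$ cut $Y$, and some $Y$-segment of $a$ crosses $b$ at most
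$k$ times, then $d_Y(a,b)\le C_k$.
\end{lemma}

\begin{proof}
If $Y$ is not an annulus, the segment contains a component of $a\cap Y$. This
component crosses every component of $a\cap Y$ or $b\cap Y$ at most $k$ times,
so (F1) applies.

Let $Y$ be the annulus about $c$. Lift the segment to a subsegment $I$ of a
lift $\tilde a$ of $a$ in the hyperbolic plane. Let $\tilde c$ be the lift of
$c$ at the middle crossing, and let $T$ generate its stabilizer. The lifts of
$c$ through the endpoints of $I$ bound half-planes $H_+$ and $H_-$, disjoint
from $\tilde c$, that contain the two rays of $\tilde a\setminus I$. The
half-planes $T^jH_+$ are pairwise disjoint, since they are bounded by distinct
lifts of $c$ and all lie at the same distance from $\tilde c$.

Let $\tilde b$ be a lift of $b$ that crosses $\tilde c$. A geodesic ray that
enters a half-plane stays in it, so $\tilde b$ meets at most one $T^jH_+$.
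Equivalently, at most one of the disjoint lines $T^j\tilde b$ meets $H_+$.
Likewise at most one meets $H_-$, and by hypothesis at most $k$ cross $I$. In
the annular cover, the image of $\tilde a$ therefore crosses each arc of
$\pi_Y(b)$ at most $k+2$ times. It crosses no arc of $\pi_Y(a)$, so (F2)
applies.
\end{proof}

A $Y$-segment passes through each point of $a$ at most three times, so
$d_Y(a,b)\le C_{3i(a,b)}$ whenever $a$ and $b$ cut $Y$. Since $\MM/\Mod(S)$ is
finite, curves taken from equal or adjacent markings have bounded intersection
number. In particular, \emph{in any expression $d_Y(\cdot,\cdot)$ we may
replace a marking or multicurve by any one of its curves that cuts $Y$, at the
cost of a bounded error.}

Each of the next four lemmas holds for every sufficiently large constant $B$,
depending only on $S$. We fix one $B\ge1$ that serves for all four. The first
is immediate from the preceding paragraph.

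\begin{lemma}[Lipschitz]\label{lipschitz}
If the markings $\mu$ and $\nu$ are equal, are adjacent, or have a common
curve that cuts $Y$, then $d_Y(\mu,\nu)\le B$. \qed
\end{lemma}

\begin{lemma}[Behrstock Inequality]\label{behrstock}
If $Y$ and $Z$ cross, then every marking $\mu$ satisfies
$d_Y(\mu,\partial Z)\le B$ or $d_Z(\mu,\partial Y)\le B$.
\end{lemma}

\begin{proof}
Choose components $b\subseteq\partial Z$ and $c\subseteq\partial Y$ that
cross, and a curve $a$ of $\mu$ that cuts $Y$. If $d_Y(a,b)\le C_7$ we have
the first alternative. Otherwise a $Y$-segment of $a$ crosses $b$ at least
eight times, and in particular $a$ cuts $Z$.

We claim that some $Z$-segment of $a$ does not cross $c$. This is clear if $a$
does not cross $\partial Y$. If it does, delete from the $Y$-segment its three
points on $\partial Y$. One of the two remaining open intervals crosses $b$ at
least three times, so it contains the required $Z$-segment. Thus
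$d_Z(a,c)\le C_0$, which gives the second alternative.
\end{proof}

\subsection{Least intersection}
The next lemma says that a curve whose projection is far from that of $\mu$
can be traded for one that crosses the base of $\mu$ less often.

\begin{lemma}[Descent]\label{descent}
Let $\mu$ and $x$ be markings, let $P$ be the base of $\mu$, and let $v$ be a
curve of $x$ that cuts $Y$. If $d_Y(\mu,x)>B$, then $Y$ carries a curve $c$
with $i(c,P)<i(v,P)$.
\end{lemma}

\begin{proof}
If $Y$ is the annulus about a curve of $P$, take $c$ to be that curve.
Otherwise $P$ cuts $Y$. For $B$ large, every $a\in P$ that cuts $Y$ has
$d_Y(a,v)>C_6$, so each of its $Y$-segments crosses $v$ at least seven times.
If $Y$ carries such an $a$, take $c=a$.

In the remaining case $m=i(P,\partial Y)$ is positive. Each of these $m$
crossings is the middle crossing of a $Y$-segment, and together these segments
pass through each point of $P$ at most three times. Hence
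$i(v,P)\ge 7m/3>2m$. If $Y$ is an annulus, its core $c$ has $i(c,P)=m$. If
not, let $c$ be a surgery of an arc of $P\cap Y$. It has a representative made
of pieces parallel to that arc, which avoid $P$, and pieces that run along
each side of $\partial Y$ at most once. So $i(c,P)\le 2m$.
\end{proof}

\begin{lemma}[Extension]\label{extension}
Given a marking $\mu$ and a multicurve $\sigma$, there is a marking $x$ whose
base contains $\sigma$ such that $d_Y(\mu,x)\le B$ for every domain $Y$ that
$\sigma$ misses.
\end{lemma}

\begin{proof}
Let $P$ be the base of $\mu$. Extend $\sigma$ to a pants decomposition one
curve at a time, always adding a curve that minimizes $i(\cdot,P)$ among the
curves disjoint from those already present. By (F3), choose transversals so
that the resulting marking $x$ has $d_Y(\mu,x)\le B$ for the annuli about its
base curves.

Let $Y$ be any other domain missed by $\sigma$, and let $v$ be the first added
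curve that cuts it. The multicurve $\sigma'$ present just before $v$ misses
$Y$. A curve $c$ carried by $Y$ therefore does not cross $\sigma'$. Nor is it
a component of $\sigma'$: it cuts $Y$ if $Y$ is non-annular, and it crosses
$v$ if $Y$ is an annulus. So $c$ could have been added instead of $v$, and
$i(c,P)\ge i(v,P)$. Lemma \ref{descent} now gives $d_Y(\mu,x)\le B$.
\end{proof}

\section{A summed projection bound}
\label{drift section}

In this section we prove the estimate that takes the place of bounded geodesic
image. It concerns an arbitrary sequence of markings, whose consecutive terms
may be far apart in $\MM$. Each domain is followed only as long as its own
projection moves in short steps. Put
$$
K_0=16sB,\qquad D=32sB .
$$

\begin{theorem}[Total Drift]\label{drift}
Let $x_0,\dots,x_n$ be markings and let $\YY$ be a set of domains. Suppose
that for each $Y\in\YY$ we are given an integer $n_Y\in[0,n]$ such that
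$d_Y(x_{t-1},x_t)\le B$ for $1\le t\le n_Y$. Then for all $K\ge K_0$,
$$
\sum_{Y\in\YY}\,[d_Y(x_0,x_{n_Y})]_K\le Dn .
$$
\end{theorem}

The idea is to divide the progress in each domain into stages, and to charge
each stage to the time at which it is reached. Many stages may be reached at
once, so some are charged to other domains instead. Every domain has at least
twice as many stages as it receives charges, and so the times must pay for at
least half of the total.

\begin{proof}
Write $f_Y(t)=d_Y(x_0,x_t)$ for $0\le t\le n$. Then $f_Y(0)\le B$ and
$|f_Y(t)-f_Y(t')|\le d_Y(x_t,x_{t'})$. We may assume that $\YY$ is finite and
that $f_Y(n_Y)\ge K_0$ for every $Y\in\YY$.

\smallskip\noindent{\bf Ordering the domains.}
Let $\tau_Y\le n_Y$ be the first time at which $f_Y>2B$. Note that
$f_Y\le 3B$ on $[0,\tau_Y]$. Order $\YY$ linearly by increasing $\tau_Y$,
breaking ties arbitrarily. Say that $Z$ is \emph{far} at time $t$ if
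$f_Z(t)>5B$. We claim:
\begin{itemize}
\item[$(*)$] If $Y<Z$ cross, and $Z$ is far at times $t$ and $t'$, then
$|f_Y(t)-f_Y(t')|\le 2B$.
\end{itemize}
Since $d_Y(x_0,x_{\tau_Y})>2B$, some $u\in\{0,\tau_Y\}$ has
$d_Y(x_u,\partial Z)>B$. Lemma \ref{behrstock} gives
$d_Z(x_u,\partial Y)\le B$. As $u\le\tau_Z$, it follows that
$d_Z(x_0,\partial Y)\le 4B$. If $Z$ is far at time $t$, we therefore have
$d_Z(x_t,\partial Y)>B$, and Lemma \ref{behrstock} gives
$d_Y(x_t,\partial Z)\le B$. The same holds for $t'$, which proves $(*)$.

\smallskip\noindent{\bf Stages.}
Put $N_Y=\lfloor f_Y(n_Y)/(8B)\rfloor$, so that
\begin{equation}\label{stage count}
N_Y\ge 2s\qquad\text{and}\qquad f_Y(n_Y)\le 16B\,N_Y .
\end{equation}
For each $k=1,\dots,N_Y$, let $t$ be the first time at which $f_Y\ge 8Bk$, and
call $(Y,t)$ a \emph{stage}. Then $1\le t\le n_Y$ and
$8Bk\le f_Y(t)<8Bk+B$. Thus $Y$ has $N_Y$ distinct stages, and the values of
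$f_Y$ at any two of them differ by more than $2B$.

\smallskip\noindent{\bf Charging.}
Charge the stage $(Y,t)$ to the least $Z>Y$ that crosses $Y$ and is far at
time $t$. If there is no such $Z$, charge it to the time $t$.

Suppose that distinct stages $(Y,t)$ and $(Y',t')$, with $Y\le Y'$, are
charged to the same recipient. We show that $Y$ and $Y'$ are distinct and do
not cross.
\begin{itemize}
\item If the recipient is a time, then $t=t'$, so $Y<Y'$ and $Y'$ is far at
time $t$. Since $(Y,t)$ was not charged to a domain, $Y'$ does not cross $Y$.
\item If the recipient is a domain $Z$, then $Z$ is far at both times, and
$(*)$ gives $|f_{Y'}(t)-f_{Y'}(t')|\le 2B$. Hence $Y\ne Y'$. Also
$f_{Y'}(t)\ge 6B$, so $Y'$ is far at time $t$. Since $Y<Y'<Z$, the minimality
of $Z$ for $(Y,t)$ shows that $Y'$ does not cross $Y$.
\end{itemize}
Each recipient is therefore charged at most $s$ times. The total number
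$N=\sum N_Y$ of stages satisfies
$$
N\le sn+s\,|\YY|\le sn+N/2,
$$
by \eqref{stage count}. So $N\le 2sn$, and $\sum f_Y(n_Y)\le 16BN\le Dn$.
\end{proof}

\section{Distance in the marking graph}
\label{distance section}

We can now prove the distance formula. Theorem \ref{drift} is applied once for
the lower bound, and twice in each step of the induction for the upper bound.

\begin{theorem}[Distance Formula]\label{distance}
For each $K\ge K_0$ there is $A=A(S,K)$ such that, for all markings $\mu$ and
$\nu$,
$$
A^{-1}\Sigma_K(\mu,\nu)\le d_\MM(\mu,\nu)\le A\,\Sigma_K(\mu,\nu)+A .
$$
\end{theorem}

\begin{proof}
By Lemma \ref{lipschitz}, Theorem \ref{drift} applies to a geodesic
$x_0,\dots,x_n$ of $\MM$, with $n_Y=n$ for every domain. This gives the lower
bound
\begin{equation}\label{lower}
\Sigma_K(\mu,\nu)\le D\,d_\MM(\mu,\nu).
\end{equation}

For the upper bound we prove the following by downward induction on $r$, from
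$r=\kappa$ to $r=0$.
\begin{itemize}
\item[$(U_r)$] For every $K\ge K_0$ there is $A$ such that
$d_\MM(\mu,\nu)\le A\,\Sigma_K(\mu,\nu)+A$ whenever the bases of $\mu$ and
$\nu$ have at least $r$ curves in common.
\end{itemize}
Note that every domain satisfies
\begin{equation}\label{single}
d_Y(\mu,\nu)\le K+\Sigma_K(\mu,\nu).
\end{equation}
If $r=\kappa$ the bases agree. By (F3) and \eqref{single}, the number of
twists needed to correct each of the $\kappa$ transversals is at most a
bounded multiple of $K+\Sigma_K(\mu,\nu)$. This proves $(U_\kappa)$.

Now let $r<\kappa$, assume $(U_{r+1})$, and fix $K\ge K_0$. Let $\sigma$
consist of $r$ common base curves of $\mu$ and $\nu$, and let $P$ be the base
of $\mu$.

\smallskip\noindent{\bf The path.}
Choose a component $W$ of $S\setminus\sigma$ that is not a three-holed sphere.
It contains a base curve of $\mu$ and a base curve of $\nu$. Among the
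geodesics $v_0,\dots,v_n$ in $\CC(W)$ from the first to the second, choose one
that minimizes $\sum_j i(v_j,P)$. By \eqref{single},
\begin{equation}\label{n bound}
n\le K+\Sigma_K(\mu,\nu).
\end{equation}
We choose markings
$$
\mu=x_0,\ y_0,\ x_1,\ y_1,\ \dots,\ x_n,\ y_n=x_{n+1}=\nu
$$
with these properties:
\begin{itemize}
\item[(a)] for $0\le j\le n$, the bases of $x_j$ and $y_j$ contain
$\sigma\cup v_j$;
\item[(b)] for $0\le j\le n$, the marking $x_{j+1}$ is equal or adjacent to
$y_j$, and $v_j$ is one of its curves;
\item[(c)] for $1\le j\le n$, if $\sigma$, $v_{j-1}$ and $v_j$ all miss $Y$,
then $d_Y(\mu,x_j)\le B$.
\end{itemize}
Let $1\le j\le n$. If $v_{j-1}$ and $v_j$ are disjoint, obtain $x_j$ by
applying Lemma \ref{extension} to $\mu$ and $\sigma\cup v_{j-1}\cup v_j$, and
put $y_{j-1}=x_j$. In the Farey case apply the lemma to $\sigma\cup v_j$, and
obtain $x_j$ by changing the transversal of $v_j$ to $v_{j-1}$. This alters
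only the projection to the annulus about $v_j$, which $v_{j-1}$ cuts, so (c)
holds. A flip at $v_j$ then gives $y_{j-1}$.

By (a), we may apply $(U_{r+1})$ with threshold $4K$ to each pair $x_j,y_j$.
If $A'$ is the resulting constant, then
\begin{equation}\label{inductive}
d_\MM(\mu,\nu)\le (A'+1)(n+1)+A'\sum_Y\sum_{j=0}^n\,[d_Y(x_j,y_j)]_{4K}.
\end{equation}

\smallskip\noindent{\bf The contribution of one domain.}
Fix $Y$. By (b) and Lemma \ref{lipschitz},
\begin{equation}\label{x and y}
d_Y(x_j,y_j)\le d_Y(x_j,x_{j+1})+B .
\end{equation}
Call $j\in[0,n]$ \emph{free} if $\sigma\cup v_j$ misses $Y$. The curves of
$\sigma\cup v_j$ are common to $x_j$ and $x_{j+1}$, so
\begin{equation}\label{not free}
d_Y(x_j,x_{j+1})\le B\qquad\text{if $j$ is not free.}
\end{equation}
Thus only free indices contribute to \eqref{inductive}. Let $\YY$ be the set
of domains that have a free index. For $Y\in\YY$ let $p=p(Y)$ and $q=q(Y)$ be
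the first and last free indices. We claim that
\begin{equation}\label{middle}
d_Y(\mu,x_j)\le B\qquad\text{for } p<j\le q .
\end{equation}
Suppose this fails for some $j$. Since $\sigma$ misses $Y$, property (c) shows
that $v_k$ cuts $Y$ for some $k\in\{j-1,j\}$, and necessarily $p<k<q$. As
$v_k$ is a curve of $x_j$, Lemma \ref{descent} gives a curve $c$ carried by
$Y$ with $i(c,P)<i(v_k,P)$. Because $Y$ is missed by $\sigma$ and cut by a
curve in $W$, the curve $c$ lies in $W$. It crosses neither $v_p$ nor $v_q$,
so it is within distance $1$ of both in $\CC(W)$. Hence $q-p\le2$, which
forces $p=k-1$ and $q=k+1$. Replacing $v_k$ by $c$ now gives a geodesic with
smaller total intersection with $P$. This contradiction proves
\eqref{middle}.

By \eqref{x and y}, \eqref{not free} and \eqref{middle}, we have
$d_Y(x_j,y_j)\le 3B<4K$ unless $j\in\{p,q\}$. Put
$$
E_Y=d_Y(\mu,x_p),\qquad F_Y=d_Y(\nu,x_{q+1}).
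$$
Then $d_Y(\mu,x_{q+1})\le d_Y(\mu,\nu)+F_Y$. Using \eqref{x and y},
\eqref{middle} and the triangle inequality through $\mu$, we get
$$
d_Y(x_j,y_j)\le E_Y+d_Y(\mu,\nu)+F_Y+2B\qquad\text{for } j\in\{p,q\}.
$$
Since $2B<K$, inequality \eqref{threshold} yields
\begin{equation}\label{one domain}
\sum_{j=0}^n\,[d_Y(x_j,y_j)]_{4K}\le
8\bigl([E_Y]_K+[d_Y(\mu,\nu)]_K+[F_Y]_K\bigr).
\end{equation}

\smallskip\noindent{\bf Summing over domains.}
By \eqref{not free}, Theorem \ref{drift} applies to the sequence
$x_0,\dots,x_{n+1}$ with $n_Y=p(Y)$, and to the reversed sequence with
$n_Y=n-q(Y)$. It gives
$$
\sum_{Y\in\YY}[E_Y]_K\le D(n+1),\qquad \sum_{Y\in\YY}[F_Y]_K\le D(n+1).
$$
Combining these with \eqref{inductive} and \eqref{one domain},
$$
d_\MM(\mu,\nu)\le (A'+1+16A'D)(n+1)+8A'\,\Sigma_K(\mu,\nu).
$$
In view of \eqref{n bound} this proves $(U_r)$. The statement $(U_0)$ is the
required upper bound.
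\end{proof}

In particular, for a fixed marking $\mu$, the word length of any
$\psi\in\Mod(S)$ agrees with $\Sigma_K(\mu,\psi\mu)$ up to uniform
multiplicative and additive constants.

\section{Conjugators of pseudo-Anosov elements}
\label{conjugacy section}

In this section we deduce the conjugacy bound. We quote two results from
\cite{MM1}, valid for $\kappa\ge2$: Theorem 1.1 of that paper, and the
translation estimate that is cited in \cite{MM2} as its Proposition 3.6.
\begin{itemize}
\item[(H1)] Geodesic triangles in $\CC(S)$ are $\delta$-thin, for some
$\delta=\delta(S)$: each side lies within $\delta$ of the union of the other
two.
\item[(H2)] There is $\epsilon=\epsilon(S)>0$ such that
$d_S(v,h^mv)\ge\epsilon|m|$ for every pseudo-Anosov $h$, every curve $v$ and
every $m\in\Z$.
\end{itemize}

\begin{theorem}[Conjugacy Bound]\label{conjugacy}
Given a finite generating set of $\Mod(S)$, there is a constant $C$ such that
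any two conjugate pseudo-Anosov elements $h_1,h_2$ satisfy $h_2=w^{-1}h_1w$
for some $w$ with $|w|\le C(|h_1|+|h_2|)$.
\end{theorem}

We will show that a conjugator which is shortest as measured in $\CC(S)$ is
automatically short in the group.

\begin{proof}
If $\kappa=1$ then $\Mod(S)$ is virtually free, and the bound is the classical
one for word-hyperbolic groups \cite[Lemma 10]{Lys}. So let $\kappa\ge2$. The
constants implicit in $O(\cdot)$ below depend only on $S$, the generating set,
and a fixed marking $\mu$ with a fixed base curve $u$.

Put $R=2\delta+2$, fix an integer $N>2R/\epsilon$, and let $g=h_1^N$. Among
all $w$ with $h_2=w^{-1}h_1w$, choose one that minimizes $n=d_S(u,wu)$. Let
$\gamma=(v_0,\dots,v_n)$ be a geodesic from $u$ to $wu$, and put $\nu=w\mu$
and
$$
L=d_\MM(\mu,g\mu)+d_\MM(\nu,g\nu).
$$
The second term equals $d_\MM(\mu,h_2^N\mu)$, so $L=O(|h_1|+|h_2|)$. Since
orbit maps are quasi-isometries and $|h_1|\ge1$, it suffices to prove that
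$d_\MM(\mu,\nu)=O(L+1)$.

\smallskip\noindent{\bf Separating $\gamma$ from $g\gamma$.}
Suppose that $d_S(v_i,gv_j)\le R$ for some $i,j$. The elements $gw$ and
$g^{-1}w$ are also conjugators, so
\begin{align*}
n&\le d_S(v_0,gv_n)\le i+R+(n-j),\\
n&\le d_S(gv_0,v_n)\le j+R+(n-i).
\end{align*}
Hence $|i-j|\le R$ and $d_S(v_j,gv_j)\le 2R$, contrary to (H2). So $\gamma$
and $g\gamma$ are more than $R$ apart.

Complete them to a geodesic quadrilateral by joining $v_0$ to $gv_0$ and $v_n$
to $gv_n$. By Lemma \ref{lipschitz} the two new sides have total length at
most $BL$. By (H1), each point of $\gamma$ is within $2\delta$ of another
side, and that side cannot be $g\gamma$. It follows that
\begin{equation}\label{short gamma}
n\le BL+4\delta .
\end{equation}

\smallskip\noindent{\bf Bounding the projections.}
Let $\YY$ be the set of domains cut by every vertex of $\gamma$. Put
$x_0=\mu$ and $x_{n+1}=\nu$, and for $1\le j\le n$ let $x_j$ be any marking
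whose base contains $v_{j-1}$ and $v_j$. Then $x_j$ and $x_{j+1}$ share $v_j$,
so $d_Y(x_j,x_{j+1})\le B$ for all $Y\in\YY$. Theorem \ref{drift} and
equivariance give, with $K=K_0$,
\begin{equation}\label{two sums}
\sum_{Y\in g\YY}[d_Y(g\mu,g\nu)]_K=\sum_{Y\in\YY}[d_Y(\mu,\nu)]_K\le D(n+1).
\end{equation}
Every domain $Y$ belongs to $\YY$ or to $g\YY$. Otherwise a curve carried by
$Y$ would be within distance $1$ of both $\gamma$ and $g\gamma$. For
$Y\in g\YY$ we use
$$
d_Y(\mu,\nu)\le d_Y(\mu,g\mu)+d_Y(g\mu,g\nu)+d_Y(g\nu,\nu).
$$
Summing, and applying \eqref{threshold}, \eqref{two sums} and \eqref{lower},
we obtain
\begin{align*}
\Sigma_{3K}(\mu,\nu)
&\le D(n+1)+3\bigl(\Sigma_K(\mu,g\mu)+D(n+1)+\Sigma_K(g\nu,\nu)\bigr)\\
&\le 4D(n+1)+3DL .
\end{align*}
By \eqref{short gamma} this is $O(L+1)$. Theorem \ref{distance} now gives
$d_\MM(\mu,\nu)=O(L+1)$, as required.
\end{proof}

\end{document}
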